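# Torelli groups are rigid in mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kida and Yamagata proved that every injection of a finite-index subgroup of the Torelli group $\mathcal I(S_{2,1})$ into $\mathcal I(S_{2,1})$ is a conjugation. We prove this with the whole extended mapping class group as target, and we allow the target to be any surface whose Euler characteristic is no larger in absolute value. This is the base of an induction on the genus. We deduce that for $g\ge3$ every injection of the Torelli group of the closed genus $g$ surface into its mapping class group is a conjugation, which answers a question of Farb. We also compute the abstract commensurator of the Johnson kernel of $S_{2,1}$.

## 1. Introduction

Surfaces are connected, oriented, of finite type, and have negative Euler characteristic. Write $S_{g,p}$ for the surface of genus $g$ with $p$ punctures, and put $\|S\|=-\chi(S)$. A boundary component that isotopies may move is treated as a puncture. Let $\mathrm{Mod}^*(S)$ be the extended mapping class group and $\mathcal I(S)$ the Torelli group. Let $\mathcal K(S)$ be the Johnson kernel, generated by the Dehn twists $T_a$ about separating curves.

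For $\Gamma\le \mathrm{Mod}^*(S)$, call a homomorphism $f:\Gamma\to\mathrm{Mod}^*(S')$ *geometric* if there is a homeomorphism $h:S\to S'$ with $f(\gamma)=h\gamma h^{-1}$ for all $\gamma\in\Gamma$.

### Known results

- For $S=S_{2,1}$, Kida and Yamagata [KY] proved that every injection of a finite-index subgroup of $\mathcal I(S)$ **into $\mathcal I(S)$** is geometric. They deduced this from the rigidity of the Torelli complex.
- For $g\ge1$ and $\|S\|\ge4$, Kida [K1, K2] proved that every injection of a finite-index subgroup of $\mathcal K(S)$ **into $\mathcal I(S)$** is geometric. This followed work of Farb–Ivanov [FI] and Brendle–Margalit [BM1]. It excludes $S_{2,1}$, whose complex of separating curves is a forest with uncountably many automorphisms.
- Brendle–Margalit [BM2] and McLeay [Mc] computed the abstract commensurators of normal subgroups containing elements of small support. These theorems concern isomorphisms between finite-index subgroups, and they do not apply to $S_{2,1}$.
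- With the whole mapping class group as target, rigidity is known for finite-index subgroups of the mapping class group (see [Sh]), for groups containing powers of all Dehn twists [AS2], and for handlebody groups [He].

Farb asked whether every injection $\mathcal I(S_{g,0})\to\mathrm{Mod}(S_{g,0})$ is geometric. Hensel, Horbez and Wade [HHW] record this as an open question and solve its analogue for $\mathrm{Out}(F_N)$. I know of no later solution.

### New results

**Theorem A.** *Let $S=S_{g,1}$ with $g\ge2$, or $S=S_{g,0}$ with $g\ge3$. Let $\Gamma\le\mathrm{Mod}^*(S)$ contain a finite-index subgroup of $\mathcal I(S)$. If $S=S_{3,0}$, assume that $\Gamma$ contains $\mathcal I(S)$. Let $S'$ be any surface with $\|S'\|\le\|S\|$. Then every injective homomorphism $\Gamma\to\mathrm{Mod}^*(S')$ is geometric, and the homeomorphism inducing it is unique up to isotopy.*

So the answer to Farb's question is yes for all $g\ge3$. It is no for $g=2$, since $\mathcal I(S_{2,0})$ is free of infinite rank [Me].

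Call $\Gamma\le\mathrm{Mod}^*(S)$ *ample* if it contains a nonzero power of every separating twist. For the surface of [KY] we can also shrink the domain.

**Theorem B.** *Let $S=S_{2,1}$ and let $\Gamma\le\mathrm{Mod}^*(S)$ be ample.*

1. *If $\Gamma$ contains a finite-index subgroup of the point-pushing group and $\|S'\|\le3$, then every injective homomorphism $\Gamma\to\mathrm{Mod}^*(S')$ is geometric.*
2. *Every injective homomorphism $\Gamma\to\mathcal K(S)$ is geometric.*

**Corollary C.** *The automorphism group and the abstract commensurator of $\mathcal K(S_{2,1})$ are both $\mathrm{Mod}^*(S_{2,1})$. Every finite-index subgroup of $\mathcal K(S_{2,1})$ is co-Hopfian.*

The corollary follows from Theorem B(2) and the uniqueness in Lemma 2.3, since conjugation preserves the index of a subgroup of $\mathcal K(S_{2,1})$.

Proper finite-index subgroups of $\mathcal I(S_{3,0})$ are not covered. The theorem of [KY] on the Torelli complex is neither used nor reproved.

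### Method

A maximum principle (§4) forces point-pushing maps to go to point-pushing maps. It adapts the relation behind the Kapovich–Leeb obstruction to nonpositive curvature [KL]. We then obtain equivariant embeddings of Bass–Serre trees and reconstruct the circle at infinity from them (§3), using the idea of Guirardel's core [Gu].

Higher genus follows by counting Euler characteristics, as Kida does for simplicial maps in [K2]. The use of an Euler number in Lemma 6.1 follows [Br, AS1]. Lemma 2.2 is a variant of an argument in [He, §3].

## 2. Preliminaries

### 2.1 Supports

Fix finite-area hyperbolic metrics and represent curves by geodesics. A *subsurface* is a component $Y$ of the complement of a multicurve, regarded as a punctured surface. It is open, and its area is proportional to $\|Y\|$. We extend $\|\cdot\|$ additively to disjoint unions. A *handle* is a subsurface homeomorphic to $S_{1,1}$.

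Let $\mathcal P(R)\le\mathrm{Mod}^*(R)$ consist of the orientation-preserving classes that fix each puncture and act trivially on the mod 3 homology of the surface with its punctures filled in. This subgroup has finite index and is compatible with filling punctures. It contains $\mathcal I(R)$ when $R$ has at most one puncture. We use the following standard facts [BLM, Iv].

**(P1)** The group $\mathcal P(R)$ is torsion-free. If $t\in\mathcal P(R)$ preserves a multicurve $\mu$, then it preserves each curve of $\mu$ and each component $Y$ of $R\setminus\mu$, and $t|_Y\in\mathcal P(Y)$. (It acts trivially on the dual graph, because it fixes the graph's mod 3 homology and all vertices of valence at most two.) If every $t|_Y$ is trivial, then $t$ is a multitwist about $\mu$.

**(P2)** A subgroup $G\le\mathcal P(R)$ has a canonical reduction system $\sigma(G)$, preserved by its normalizer. The restriction of $G$ to a component of $R\setminus\sigma(G)$ is trivial, or generated by a pseudo-Anosov, or *large*. Large means that it contains two independent pseudo-Anosovs. If $G$ preserves a subsurface $Y$, then $\sigma(G|_Y)\subset\sigma(G)$. If moreover $G|_Y$ contains a pseudo-Anosov, then $Y$ is a component of $R\setminus\sigma(G)$, and every curve fixed by $G$ misses $Y$.

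**(P3)** A nontrivial normal subgroup of a large group is large. In $\mathcal P(Y)$, the centralizer of a large group is trivial, and the centralizer of a pseudo-Anosov is infinite cyclic. In particular, two nontrivial normal subgroups of a large group have nontrivial commutator.

Let $\operatorname{supp}G$ be the union of the components of $R\setminus\sigma(G)$ on which $G$ is large. Let $G^{(2)}$ be the second derived subgroup.

**Lemma 2.1.** *Let $G_1,G_2\le\mathcal P(R)$.*

(a) *If $G_1\le G_2$, then $\operatorname{supp}G_1\subset\operatorname{supp}G_2$.*

(b) *An element of $\mathcal P(R)$ centralizing $G_1$ preserves each component of $\operatorname{supp}G_1$ and is trivial on it.*

(c) *The supports of $G_1$ and $G_2$ are disjoint if and only if $G_1^{(2)}$ and $G_2^{(2)}$ commute.*

*Proof.* (a) The multicurve $\sigma(G_2)$ misses $\operatorname{supp}G_1$. So each component of $\operatorname{supp}G_1$ lies in a component of $R\setminus\sigma(G_2)$ on which $G_2$ is nonabelian.

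(b) This follows from (P1)–(P3).

(c) By (P3), $\operatorname{supp}G^{(2)}=\operatorname{supp}G$. The group $[G,G]$ is trivial on the other components of $R\setminus\sigma(G)$, and multitwists about $\sigma(G)$ commute with $G$. Hence elements of $G^{(2)}$ have representatives supported in $\operatorname{supp}G$. This proves "only if".

Conversely, suppose the two groups commute, and let $Y$ be a component of $\operatorname{supp}G_1$. By (b), $G_2^{(2)}$ fixes all curves in $Y$ and in $\partial Y$, so these curves miss $\operatorname{supp}G_2$. They fill $Y$, so $Y$ misses $\operatorname{supp}G_2$. ∎

**Lemma 2.2.** *Let $G\le\mathcal P(S)$, let $X$ be a component of $\operatorname{supp}G$, and let $f:G\to\mathcal P(S')$ be injective. If $f(G)$ preserves a multicurve $\mu$, then there is a component $Y$ of $S'\setminus\mu$ such that $f(\gamma)|_Y=1$ implies $\gamma|_X=1$.*

*Proof.* Otherwise the kernel $N_Y$ of $\gamma\mapsto f(\gamma)|_Y$ is nontrivial on $X$ for every $Y$. By (P3), an iterated commutator of all the $N_Y$ is large on $X$. But it lies in $\bigcap_Y N_Y$, which is abelian because $f$ maps it to multitwists about $\mu$. ∎

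### 2.2 Two reductions

Let $\mathcal C_s(S)$ be the graph whose vertices are the separating curves and whose edges join disjoint curves. We use the following theorem of Kida [K1, Theorem 1.1 and Lemma 2.1].

> If $g\ge3$, then $\mathcal C_s(S_{g,p})$ is connected, and every self-map of its vertex set that preserves both disjointness and intersection is induced by an element of $\mathrm{Mod}^*(S_{g,p})$.

**Lemma 2.3.** *Let $S$ be as in Theorem A, let $\Gamma$ be ample, and let $f:\Gamma\to\mathrm{Mod}^*(S')$ be injective.*

(a) *If $f$ is geometric on an ample subgroup, then $f$ is geometric. The homeomorphism is unique up to isotopy.*

(b) *Suppose $g\ge3$, $S'=S$, and $f$ sends a nonzero power of each separating twist to a power of a separating twist. Then $f$ is geometric.*

*Proof.* A mapping class of $S$ fixing every separating curve is trivial. Indeed, these curves are dense in $\mathcal{PML}(S)$, on which $\mathrm{Mod}^*(S)$ acts faithfully. This gives uniqueness.

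In both cases there is a map $a\mapsto a'$ on separating curves such that $f$ sends a power of $T_a$ to a power of $T_{a'}$. It satisfies $(\gamma a)'=f(\gamma)a'$. It is induced by a homeomorphism $h$: by hypothesis in (a), and by Kida's theorem in (b). So $f(\gamma)h$ and $h\gamma$ agree on all separating curves, and are therefore equal. ∎

### 2.3 Point pushing and trees

Let $\Sigma=S_{g,0}$ and $S=S_{g,1}$ with $g\ge2$, and let $\pi=\pi_1(\Sigma)$. Then $\mathrm{Mod}^*(S)=\mathrm{Aut}(\pi)$. The inner automorphisms form the point-pushing group $\pi\le\mathcal I(S)$, which is the kernel of $\mathrm{Mod}^*(S)\to\mathrm{Mod}^*(\Sigma)$ [FM]. The action on $\partial\mathbb H^2$ identifies $\mathrm{Mod}^*(S)$ with the normalizer of $\pi$ in $\mathrm{Homeo}(\partial\mathbb H^2)$.

For a multicurve $c\subset\Sigma$, let $\tilde c$ be the set of its lifts to $\mathbb H^2$, and let $\mathcal B_c$ be the dual tree. Its edges are the lines of $\tilde c$ and its vertices are the complementary regions. Write $\pi_v$ for the stabilizer of a vertex $v$. A nontrivial element of $\pi$ fixes at most one edge.

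Now let $c$ be a separating curve. By [KLS, §7], the vertices of $\mathcal B_c$ correspond $\pi$-equivariantly to the curves of $S$ that become isotopic to $c$ in $\Sigma$. Two such curves are adjacent exactly when they are distinct and disjoint, and then they cobound a punctured annulus. We identify vertices with curves.

The twist $T_v$ commutes with $\pi_v$. For adjacent vertices $v,w$, the element
$$\gamma_{vw}=T_v^{-1}T_w\in\pi$$
is the push along a separating simple loop, and it generates $\pi_v\cap\pi_w$. The group $\pi_v$ is the fundamental group of a surface with one boundary component, represented by $\gamma_{vw}$. It acts transitively on the neighbours of $v$.

If $g=2$, then $\mathcal C_s(S)$ is the disjoint union of these trees.

## 3. From trees to a mapping class

**Proposition 3.1.** *Let $S=S_{g,1}$ with $g\ge2$, let $\Gamma\le\mathrm{Mod}^*(S)$, and let $f:\Gamma\to\mathrm{Mod}^*(S)$ be a homomorphism. Let $\mathcal O$ be a mapping class group orbit of separating curves in $\Sigma$. Assume the following.*

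- *The group $L=\Gamma\cap\pi\cap f^{-1}(\pi)$ has limit set $\partial\mathbb H^2$.*
- *For each $c\in\mathcal O$ there are a multicurve $c'\subset\Sigma$ and a simplicial embedding $\phi_c:\mathcal B_c\to\mathcal B_{c'}$ with $\phi_c(xv)=f(x)\phi_c(v)$ for all $x\in L$.*

*Then $f$ is geometric.*

*Proof.* **Step 1: crossing lines go to crossing lines.** Let $c,d\in\mathcal O$, and suppose $\ell\in\tilde c$ crosses $m\in\tilde d$. Their endpoints cut the circle into four open arcs.

Since $L$ has full limit set, the pairs $(x^+,x^-)$ of attracting and repelling fixed points of its elements are dense among all pairs of points. Choose $x\in L$ with $x^+$ in any prescribed arc and $x^-$ in the opposite arc. Then $x$ is hyperbolic on both trees, and its axes there contain the edges $\ell$ and $m$.

By equivariance, $f(x)$ translates across $\phi_c\ell$ and $\phi_dm$ in the corresponding directions. So $f(x)^+$ lies on the corresponding side of each of these two lines. All four combinations of sides occur, so $\phi_c\ell$ crosses $\phi_dm$.

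**Step 2: an isomorphism of tessellations.** Let $c,d\in\mathcal O$ fill $\Sigma$. Then $\tilde c\cup\tilde d$ tessellates $\mathbb H^2$ by compact convex polygons.

Fix $\ell\in\tilde c$. The lines of $\tilde d$ crossing $\ell$, taken in order, form a bi-infinite geodesic in $\mathcal B_d$. By Step 1, its image lies in the geodesic of $\mathcal B_{d'}$ formed by the lines crossing $\phi_c\ell$. The image is bi-infinite, so it is this whole geodesic. In particular $\phi_c\ell\notin\tilde d'$. The same holds with $c$ and $d$ exchanged. Hence
$$\ell\cap m\longmapsto\phi_c\ell\cap\phi_dm$$
extends to an embedding of the graph $\tilde c\cup\tilde d$ into the graph $\tilde c'\cup\tilde d'$.

Each tile is the intersection $v\cap u$ of a region of $\tilde c$ and a region of $\tilde d$. Its boundary maps to a circle in the boundary of the convex set $\phi_cv\cap\phi_du$. That convex set is therefore the compact polygon bounded by this circle. Distinct tiles give distinct polygons.

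So the embedding extends to an injective cellular map $\mathbb H^2\to\mathbb H^2$. Its image is open by invariance of domain. The image is also closed, being a locally finite union of closed tiles. Thus the map is an isomorphism of tessellations.

The group $\pi$ acts properly and cocompactly on both tessellations. So the isomorphism is a quasi-isometry of their 1-skeleta, and it induces a homeomorphism $h$ of $\partial\mathbb H^2$. We have $h(\tilde c)=\tilde c'$ and $hxh^{-1}=f(x)$ for $x\in L$.

In particular $h(x^+)=f(x)^+$ for $1\ne x\in L$. These points are dense, so $h$ does not depend on the pair $c,d$. Every $c\in\mathcal O$ belongs to a filling pair, so $h(\tilde c)=\tilde c'$ for all $c\in\mathcal O$.

Since $L$ is normal in $\Gamma$, for $\gamma\in\Gamma$ we have
$$h\gamma(x^+)=f(\gamma x\gamma^{-1})^+=f(\gamma)h(x^+).$$
Hence $f(\gamma)=h\gamma h^{-1}$ on the circle.

**Step 3: $h$ normalizes $\pi$.** Let $\Lambda$ be the group of orientation-preserving homeomorphisms of the circle that preserve $\tilde c$ for every $c\in\mathcal O$. It contains $\pi$ and $\pi^h=h^{-1}\pi h$.

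The group $\Lambda$ acts on the tessellation given by a filling pair, preserving the cyclic order at each vertex. An element fixing an oriented edge therefore fixes every cell. It then fixes the endpoints of every line, so it is trivial. Both $\pi$ and $\pi^h$ have finitely many orbits of edges, so both have finite index in $\Lambda$.

Let $a$ be any curve in $\Sigma$, and choose $c\in\mathcal O$ crossing it. The weighted curves $T_a^k(c)/(k\,i(a,c))$ converge to $a$ as measured laminations, and hence as geodesic currents [Bo]. Each of these currents is $\Lambda$-invariant. So $\Lambda$ preserves $\tilde a$.

Now take curves $a,b$ meeting once. Then $\pi$ acts simply transitively on the crossing pairs $(\ell,m)\in\tilde a\times\tilde b$. So the stabilizer of such a pair in $\Lambda$ has order $[\Lambda:\pi]$. A finite group of orientation-preserving homeomorphisms of the circle acts freely, and this stabilizer preserves the pair of endpoints of $\ell$. Hence $[\Lambda:\pi]\le2$.

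It follows that $\Lambda$ normalizes $\pi$, and that $\Lambda/\pi\le\mathrm{Mod}(\Sigma)$ fixes every curve. So either $\Lambda=\pi$, or $g=2$ and $\Lambda/\pi$ is generated by the hyperelliptic involution.

By Euler characteristic, $\pi^h$ and $\pi$ have the same index in $\Lambda$. In the first case this gives $\pi^h=\pi$. In the second case,
$$\Lambda=\langle s_1,\dots,s_6\mid s_1^2,\dots,s_6^2,\ s_1\cdots s_6\rangle .$$
This group has only one torsion-free subgroup of index two, so again $\pi^h=\pi$. Thus $h\in\mathrm{Mod}^*(S)$. ∎

## 4. A maximum principle

Call a surface *small* if it has genus at most one or is $S_{2,0}$. A *pseudo-Anosov piece* of $t\in\mathcal P(R)$ is a pair $(Z,t|_Z)$, where $Z$ is a subsurface preserved by $t$ and $t|_Z$ is pseudo-Anosov.

**Lemma 4.1.** *Let $t\in\mathcal P(R)$.*

(a) *If $t$ has a pseudo-Anosov piece on $Z$, then restriction to $Z$ defines a homomorphism from the centralizer of $t$ to an infinite cyclic group, and it is nontrivial on $t$.*

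(b) *If $R$ is small and $t$ is a nontrivial multitwist, then some homomorphism from a finite-index subgroup of $\mathcal P(R)$ to $\mathbb Z$ is nonzero on a power of $t$.*

*Proof.* Part (a) follows from (P1)–(P3). For (b), consider only the curves that occur in $t$ with nonzero exponent.

Suppose $R$ has genus zero, and choose one such curve $a$. On each side of $a$, keep two punctures that do not lie in a common smaller disc bounded by another curve of $t$. Fill in all other punctures. Then $t$ becomes a nonzero power of $T_a$ in $\mathcal P(S_{0,4})\cong F_2$, and this is nonzero in the abelianization.

If $R$ is $S_{1,1}$, $S_{1,2}$ or $S_{2,0}$, the hyperelliptic involution gives a homomorphism to the mapping class group of $S_{0,4}$, $S_{0,5}$ or $S_{0,6}$, respectively [BH]. It takes a power of $t$ to a nontrivial multitwist, so the first case applies.

Finally, let $R$ have genus one and more than two punctures. We fill in all but two punctures while keeping $t$ nontrivial. If some curve of $t$ bounds a punctured disc, take an outermost such disc, and keep two punctures in it that do not lie in a common smaller one. Otherwise the curves of $t$ cut $R$ into punctured annuli. Choose one curve and keep two punctures, at least one in each annulus adjacent to it. ∎

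**Proposition 4.2.** *Let $\Gamma\le\mathrm{Mod}^*(S_{2,1})$ be ample and contain a finite-index subgroup of $\pi$. If $R$ is small, then every homomorphism $\rho:\Gamma\to\mathcal P(R)$ kills a nonzero power of every $\gamma_{vw}$. In particular, $\rho$ is not injective.*

*Proof.* Fix a separating curve $c\subset\Sigma$. Choose a finite-index normal subgroup $K$ of $\pi$ contained in $\Gamma$. Choose a multiple $n$ of $[\pi:K]$ such that $T_v^n\in\Gamma$ for one vertex $v$ of $\mathcal B_c$, and hence for all of them. Put $t_v=\rho(T_v^n)$.

The group $K_v=K\cap\pi_v$ is the fundamental group of a finite regular cover of a surface with one boundary component. The boundary components of the cover correspond to representatives $w_1,\dots,w_r$ of the $K_v$-orbits of neighbours of $v$. They are represented, with coherent orientations, by the elements $\gamma_{vw_i}^{\,e}$ for a single divisor $e$ of $n$. Their sum in $H_1(K_v)$ is zero.

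Therefore every homomorphism $\xi$ to $\mathbb Z$ that is defined on $\langle K_v,T_v^n\rangle$ satisfies
$$\xi(T_v^n)=\frac1r\sum_{i=1}^r\xi(T_{w_i}^n).$$
Also $\xi(T_w^n)$ is constant on $K_v$-orbits of neighbours. This gives the maximum principle:

$(*)$ *If $\xi(T_w^n)\le\xi(T_v^n)$ for all neighbours $w$ of $v$, then equality holds for all of them.*

We claim that all the $t_v$ have the same pseudo-Anosov pieces. Only finitely many stretch factors occur, because $K$ has finitely many orbits of vertices. If the claim fails, consider the pieces that occur at some vertices but not at all. Choose one, $(Z,\psi)$, with the largest stretch factor.

Suppose it occurs at $v$. Let $\xi$ be the homomorphism of Lemma 4.1(a), with its sign chosen so that $\xi(t_v)>0$. If $\xi(t_w)>\xi(t_v)$ for a neighbour $w$, then $t_w$ has a piece on $Z$ with larger stretch factor, and that piece does not occur at $v$. This contradicts the choice of $(Z,\psi)$.

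So $(*)$ applies to $\xi\circ\rho$, and $(Z,\psi)$ occurs at every neighbour of $v$. By connectedness it occurs at every vertex, a contradiction. This proves the claim.

For adjacent $v,w$, the elements $t_v$ and $t_w$ commute and have the same pieces. Hence $t_v^{-1}t_w=\rho(\gamma_{vw}^n)$ is a multitwist. Suppose it is nontrivial, and take $\xi$ as in Lemma 4.1(b).

Replace $\Gamma$ and $K$ by finite-index subgroups, and $n$ by a multiple, so that $\xi\circ\rho$ is defined on $\Gamma$. The function $u\mapsto\xi(t_u)$ is $K$-invariant, so it attains its maximum. By $(*)$ it is constant. This contradicts $\xi(t_v^{-1}t_w)\ne0$. ∎

## 5. Genus two: proof of Theorem B

Let $S=S_{2,1}$. When $f$ takes values in $\mathrm{Mod}^*(S)$, write $\bar f$ for its composition with $\mathrm{Mod}^*(S)\to\mathrm{Mod}^*(\Sigma)$. In both parts we verify the hypotheses of Proposition 3.1.

### Part (1)

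By Lemma 2.3(a) we may pass to a finite-index subgroup and assume $f(\Gamma)\le\mathcal P(S')$. By Proposition 4.2, $S'$ is not small. Since $\|S'\|\le3$, we may take $S'=S$.

Now apply Proposition 4.2 to $\bar f$. It shows that $L$ contains a power of every $\gamma_{vw}$. So $L$ has full limit set.

Fix a separating curve $c\subset\Sigma$. Choose $n$ with $T_v^n\in\Gamma$ for all $v\in\mathcal B_c$, and put $t_v=f(T_v^n)$. Since $\mathcal P(\Sigma)$ is torsion-free, all the $t_v$ have the same image $\bar t\in\mathcal P(\Sigma)$. Put $c'=\sigma(\bar t)$.

Let $F_v$ be the centralizer of $t_v$ in $\pi$. It contains $f(\gamma_{vw}^n)$ for all neighbours $w$, so it is nonabelian. Nontrivial elements of $\pi$ have cyclic centralizers in $\pi$, so $\bar t\ne1$.

By Nielsen–Thurston theory, a closed geodesic whose free homotopy class is fixed by $\bar t$ does not cross $c'$. If it lies in the closure of a pseudo-Anosov component, it is peripheral there. Thus $c'\ne\emptyset$, and every element of $F_v$ is elliptic on $\mathcal B_{c'}$.

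A finitely generated group of elliptic tree automorphisms fixes a vertex, and a nonabelian subgroup of $\pi$ fixes at most one vertex. So $F_v$ fixes a unique vertex $\phi(v)$.

The automorphism $t_v$ preserves $\pi_{\phi(v)}$, and there it represents the restriction of $\bar t$ to a component of $\Sigma\setminus c'$. This restriction is not pseudo-Anosov, because $F_v$ contains nonperipheral elements. So it is trivial, and $t_v$ acts on $\pi_{\phi(v)}$ by an inner automorphism. That automorphism fixes the nonabelian group $F_v$, so it is the identity. Hence
$$F_v=\pi_{\phi(v)}.$$

This description shows that $\phi$ is equivariant under $L$. If $\phi(v)=\phi(u)$, then $t_v^{-1}t_u\in\pi$ centralizes $F_v$, so $t_v=t_u$ and $v=u$. If $v,w$ are adjacent, then $1\ne f(\gamma_{vw}^n)\in F_v\cap F_w$, so $\phi(v)$ and $\phi(w)$ are adjacent. Proposition 3.1 now applies. ∎

### Part (2)

Fix a separating curve $v\subset S$, and let $t=f(T_v^n)$ for some $n\neq0$ with $T_v^n\in\Gamma$. We show that $t$ is a power of a separating twist.

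Twists about two neighbours of $v$ show that $t$ centralizes a nonabelian free subgroup of $\mathcal K(S)$. Let $Y$ be a component of the support of this subgroup. Then $t|_Y=1$.

A Torelli element that preserves a handle is trivial on it. So $\|Y\|\ge2$, and likewise $\|Z\|\ge2$ for any pseudo-Anosov component $Z$ of $t$. Since $\|S\|=3$, there is no such $Z$. Thus $t$ is a multitwist whose curves miss $Y$.

For distinct disjoint nonseparating curves $a$ in the closed genus two surface, the tensors $[a]\otimes[a]$ are linearly independent. Since $t$ acts trivially on homology, its total exponent over each nonseparating curve of $\Sigma$ is zero. So $t$ is the product of a separating multitwist and a power $z^j$ of the push along a nonseparating simple loop.

Separating twists act trivially on $\pi/[\pi,[\pi,\pi]]$, while $z^j$ is not central in this quotient if $j\ne0$. Hence $j=0$. Two distinct disjoint separating curves leave no room for $Y$. So $t$ is a power of a single separating twist $T_{\phi(v)}$.

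The map $\phi$ is an injective $f$-equivariant simplicial self-map of $\mathcal C_s(S)$. So it embeds each tree $\mathcal B_c$ in some tree $\mathcal B_{c'}$.

The group $K=\Gamma\cap\pi$ contains a power of every $\gamma_{vw}$, so it has full limit set. It preserves $\mathcal B_c$, so $\bar f(K)$ lies in the stabilizer of $c'$ in $\mathcal I(\Sigma)$. That stabilizer is $\langle T_{c'}\rangle$. Hence $L\supset[K,K]$, and $L$ has full limit set. Proposition 3.1 applies. ∎

Part (1) proves Theorem A for $S_{2,1}$.

## 6. Restriction to subsurfaces, and the case $S_{3,1}$

### 6.1 Setup for $g\ge3$

By Lemma 2.3(a), we may assume that $\Gamma$ is a finite-index subgroup of $\mathcal I(S)$ and that $f(\Gamma)\le\mathcal P(S')$. Fix $n\ge1$ with $T_a^n\in\Gamma$ for every separating curve $a$, and put $t_a=f(T_a^n)$.

A *side* is a complementary component of a separating curve in $S$, other than a handle. For a side $X$, let $\Gamma_X$ be the group of elements of $\Gamma$ supported in $X$. The separating curves of $S$ contained in $X$ fill $X$, so $\operatorname{supp}\Gamma_X=X$. Put $X^f=\operatorname{supp}f(\Gamma_X)$. For sides $X$ and $Y$, Lemma 2.1 gives
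$$X\subset Y\ \Rightarrow\ X^f\subset Y^f,\qquad X\cap Y=\emptyset\iff X^f\cap Y^f=\emptyset.\tag{1}$$
In particular $X^f\neq\emptyset$.

Suppose $X$ contains no puncture of $S$. Then $X\cong S_{j,1}$ with $j\ge2$. The restriction $\bar\Gamma_X$ of $\Gamma_X$ to $X$ has finite index in $\mathcal I(X)$, and the kernel of the restriction map is central.

Apply Lemma 2.2 with $\mu=\sigma(f(\Gamma_X))$, and then Lemma 2.1(b). We obtain a component $X'$ of $X^f$ such that $f$ induces an injection
$$\bar\Gamma_X\hookrightarrow\mathcal P(X').\tag{2}$$
We have $X'\ne S'$, because $t_{\partial X}\ne1$ is trivial on $X'$. If $j=2$, then $X'$ is not small, by Proposition 4.2.

**Lemma 6.1.** *Let $g=3$. Let $X$ be an unpunctured side of genus two with boundary $w$, and suppose $X'\cong S_{2,1}$.*

(a) *The element $t_w$ is a power of the twist about $\partial X'$.*

(b) *For each separating curve $v\subset X$, there is a handle $H\subset S'$ with $\partial H\in\sigma(t_v)$ and $t_v|_H=1$.*

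*Proof.* By Theorem B(1), the injection (2) is geometric. This gives (b).

For (a), we use the disc-pushing subgroup of $X$. It lies in $\mathcal I(S)$, and it is the fundamental group of the unit tangent bundle of $S_{2,0}$, with fibre $T_w$ [FM, §4.2]. Every finite cover of this bundle has nonzero Euler number, so its fibre is torsion in homology. Hence every homomorphism from a finite-index subgroup of $\Gamma_X$ to $\mathbb Z$ kills the powers of $T_w$ in its domain.

Let $Y$ be the other component of $S'\setminus\partial X'$. Since $\|S'\|\le5$, the genus of $Y$ is at most one. The element $t_w$ is central in $f(\Gamma_X)$. So Lemma 4.1(a) shows that $t_w|_Y$ is a multitwist, and Lemma 4.1(b) shows that it is trivial. Since also $t_w|_{X'}=1$, part (a) follows. ∎

### 6.2 Proof of Theorem A for $S=S_{3,1}$

For a separating curve $a$, let $X_a$ and $\hat X_a$ be its unpunctured and punctured complementary components. The *type* of $a$ is the genus of $X_a$, which is 1 or 2. Neighbours in a tree $\mathcal B_c$ have different types.

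Let $w$ have type 2. Then $X_w'$ is disjoint from $\hat X_w^f\ne\emptyset$, so $\|X'_w\|\le4$. Hence $X_w'$ is $S_{2,1}$ or $S_{2,2}$.

Call a type 1 curve $v$ *good* if $\sigma(t_v)$ contains the boundary of a handle.

**Claim.** *Let $v$ have type 1, and let $H$ be a handle with $\partial H\in\sigma(t_v)$. Let $Y$ be the other component of $S'\setminus\partial H$. Then $S'\cong S_{3,1}$, $t_v|_Y=1$, and $X_u'\cong S_{2,1}$ for every neighbour $u$ of $v$ in its tree.*

*Proof.* The group $f(\Gamma_{\hat X_v})$ commutes with $t_v$, so it fixes $\partial H$. Since $X_u\subset\hat X_v$, the genus two subsurface $X_u'$ lies in $Y$.

Suppose $X_u'=Y$. By Lemma 2.1(b), $f(\Gamma_{\hat X_u})$ preserves $Y$ and is trivial on it. The group $G=\langle\Gamma_{\hat X_u},\Gamma_{\hat X_v}\rangle$ has support $S$, and $f(G)$ fixes $\partial H$. By Lemma 2.2, $G$ acts faithfully on $Y$ or on $H$.

The action on $Y$ kills $\Gamma_{\hat X_u}$. The action on $H$ is not faithful either, since $\mathcal P(H)$ is free and $G\supset\langle T_u^n,T_v^n\rangle\cong\mathbb Z^2$. This is a contradiction.

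So $X_u'\subsetneq Y$. As $\|Y\|\le4$, this forces $X_u'\cong S_{2,1}$, $Y\cong S_{2,2}$ and $S'\cong S_{3,1}$.

The element $t_v$ is trivial on $X_u'$, whose complement in $Y$ is a pair of pants. So $t_v|_Y$ is a power of the twist about $\partial X_u'$. By Lemma 6.1(a), distinct neighbours $u$ give distinct curves $\partial X_u'$. Hence $t_v|_Y=1$. ∎

**Case 1: some type 1 curve $v$ is good.** Any other type 1 curve disjoint from $v$ lies in $X_u$ for some neighbour $u$ of $v$. It is good by the Claim and Lemma 6.1(b).

The type 1 curves span a connected subgraph of $\mathcal C_s(S)$. Indeed, $\mathcal C_s(S)$ is connected and no two type 2 curves are adjacent in it. Two type 1 curves adjacent to a type 2 curve $w$ are disjoint if $w$ separates them. Otherwise both are disjoint from a type 1 curve across $w$.

So all type 1 curves are good. By the Claim, $S'\cong S$ and $X_w'\cong S_{2,1}$ for all $w$ of type 2. By Lemma 6.1(a), each such $t_w$ is a power of a separating twist. By Lemma 6.1(b) and the Claim, so is $t_v$ for each $v$ of type 1. Lemma 2.3(b) shows that $f$ is geometric.

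**Case 2: no type 1 curve is good.** By Lemma 6.1(b), $X_w'\cong S_{2,2}$ for every $w$ of type 2. Then $\hat X_w^f$ is a handle $H_w$, we have $S'\cong S_{3,1}$, and $X_w'$ is the other component of $S'\setminus\partial H_w$.

If $v$ is a neighbour of $w$, then $t_v$ is trivial on $X_w'$, and $\partial H_w\notin\sigma(t_v)$. So $t_v$ is a power of the twist about a nonseparating curve $a_v\subset H_w$.

Take three distinct disjoint type 1 curves $v_1,v_2,v_3$, and write $a_i=a_{v_i}$. Choose a neighbour $w$ of $v_1$ with $v_2,v_3\subset X_w$. Then $a_1\subset H_w$, and $a_2,a_3\subset X_w'$ because (2) is injective. In particular $[a_1]\ne\pm[a_2]$ in $H_1(S')$.

Fill in both punctures of $X_w'$, and apply Proposition 4.2 to the resulting homomorphism $\bar\Gamma_{X_w}\to\mathcal P(S_{2,0})$. It kills a power of $T_{v_2}^{-1}T_{v_3}$. So $a_2$ and $a_3$ become isotopic in $S_{2,0}$. Since $H_1(S')=H_1(H_w)\oplus H_1(S_{2,0})$, we get $[a_2]=\pm[a_3]$.

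Exchanging the roles of $v_1$ and $v_3$ gives $[a_2]=\pm[a_1]$, a contradiction. So Case 2 does not occur. ∎

## 7. Proof of Theorem A for $g\ge4$

We keep the setup of §6.1 and assume Theorem A for $S_{j,1}$ with $2\le j<g$. By (2), every unpunctured side $X$ of genus less than $g$ satisfies
$$\|X^f\|\ge\|X\|.\tag{3}$$
If equality holds, then $X^f=X'\cong X$ and the injection (2) is geometric.

### The punctured case

Let $\mathcal O$ be the orbit of curves in $\Sigma$ that separate genus $2$ from genus $g-2$. Let $c\in\mathcal O$, and let $v,w$ be adjacent in $\mathcal B_c$. Define $X_v$ and $\hat X_v$ as in §6.2.

By (1), $\hat X_v^f$ contains $X_w^f$. It also meets the open set $\hat X_w^f$, which is disjoint from $X_w^f$. Comparing areas gives $\|\hat X_v^f\|\ge\|X_w^f\|+1$. Therefore
$$2g-1\ \ge\ \|S'\|\ \ge\ \|X_v^f\|+\|\hat X_v^f\|\ \ge\ \|X_v\|+\|X_w\|+1\ =\ 2g-1 .$$

So equality holds in (3) for $X_v$ and $X_w$. Thus $X_v^f$ and $X_w^f$ are disjoint subsurfaces of total genus $g$, each bounded by one curve. It follows that $S'\cong S_{g,1}$ and that their boundaries cobound a punctured annulus.

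Identify $S'$ with $S$. Then $v\mapsto\partial X_v^f$ is an equivariant simplicial map from $\mathcal B_c$ to some tree $\mathcal B_{c'}$. If $X_u^f=X_v^f$, then by (1) $X_u$ misses $\hat X_v$ and $X_v$ misses $\hat X_u$, so $u=v$. Hence the map is an embedding.

The same count shows that $\Gamma$ does not embed in $\mathcal P(\Sigma)$. So $f^{-1}(\pi)$ is a nontrivial normal subgroup of $\Gamma$. By (P3) it meets $\Gamma\cap\pi$ nontrivially. Thus $L$ is a nontrivial normal subgroup of a finite-index subgroup of $\pi$, and it has full limit set. By Proposition 3.1, $f$ is geometric.

### The closed case

Let $c$ be a separating curve whose complementary components $X,Y$ both have genus at least two. Then
$$2g-2\ \ge\ \|S'\|\ \ge\ \|X^f\|+\|Y^f\|\ \ge\ 2g-2 .$$
So equality holds in (3), $S'\cong S$, and $X^f,Y^f$ are the complementary components of a separating curve $c'$. The element $t_c$ is trivial on both, so it is a power of $T_{c'}$. The map $c\mapsto c'$ is injective, and $c'$ does not bound a handle.

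Now let $a$ bound a handle. Choose $c$ as above with $a\subset X$ and $X$ of genus two. Then $t_a$ is trivial on $Y^f$, and (2) is geometric. So $t_a=T_{a'}^{\pm n}T_{c'}^k$ for some integer $k$, where $a'$ bounds a handle.

A second choice of $c$ gives an expression for $t_a$ that does not involve the curve $c'$. Hence $k=0$. By Lemma 2.3(b), $f$ is geometric. ∎

## 8. Proof of Theorem A for $S=S_{3,0}$

Here $f$ is defined on all of $\mathcal I(S)$. Let $\Gamma\le\mathcal I(S)$ be a finite-index subgroup as in §6.1. For a separating curve $c$, let $X_c$ be its genus two side.

The subsurface $X_c'$ is proper and not small, and $\|S'\|\le4$. So one of the following holds.

- $X_c'\cong S_{2,1}$.
- $X_c'\cong S_{2,2}$. Then $S'\cong S$, the subsurface $X'_c$ is the complement of a nonseparating curve $a_c$, and $t_c$ is a power of $T_{a_c}$.

Suppose the first alternative holds for some $c$. By Lemma 6.1(b), the second fails for every separating curve disjoint from $c$. Since $\mathcal C_s(S)$ is connected, the first holds for all $c$. By Lemma 6.1, each $t_c$ is then a power of the twist about a curve that bounds both a copy of $S_{2,1}$ and a handle. So $S'\cong S$, and Lemma 2.3(b) finishes the proof.

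Assume from now on that the second alternative holds for every $c$. We derive a contradiction.

**Step 1: $f(T_c)=T_{a_c}^{k_c}$ for some integer $k_c\neq0$.**

The element $f(T_c)$ commutes with $t_c$, so it preserves orientation and fixes $a_c$. It induces a finite-order mapping class $s$ of $X_c'$, which commutes with the image of $\bar\Gamma_{X_c}$.

Suppose $s\ne1$. By [BH], the centralizer of $s$ modulo $\langle s\rangle$ embeds in the mapping class group of the quotient surface, punctured at the branch points. By the Riemann–Hurwitz formula, this quotient has genus at most one. A finite-index subgroup of $\bar\Gamma_{X_c}$ then contradicts Proposition 4.2. So $s=1$.

**Step 2: triples of curves go to pairs of pants.**

Let $c,v,w$ be distinct disjoint separating curves. Then $a_c,a_v,a_w$ are distinct and disjoint. Let $\alpha_c,\alpha_v,\alpha_w$ be their homology classes, which are primitive and defined up to sign.

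Regard $X_c'$ as a closed genus two surface $\Sigma'$ with two marked points. The curves $a_v,a_w$ are essential in $\Sigma'$, because they are nonseparating in $S'$. Apply Proposition 4.2 to $\bar\Gamma_{X_c}\to\mathcal P(\Sigma')$. It shows that $k_v=k_w$ and that $a_v,a_w$ cobound an annulus in $\Sigma'$.

If the annulus contains one marked point, then $\alpha_c=\pm\alpha_v\pm\alpha_w$. If it contains both, then $\alpha_v=\pm\alpha_w$ and $\alpha_c\notin\mathbb Q\alpha_v$.

In the second case, apply the same dichotomy with $c$ and $v$ exchanged. Either outcome puts $\alpha_c$ in the span of $\alpha_v$ and $\alpha_w$, a contradiction. So we always have
$$\alpha_w=\pm\alpha_v\pm\alpha_c.\tag{4}$$
Every edge of $\mathcal C_s(S)$ lies in a triangle, so all the $k_c$ equal one integer $k\ne0$.

**Step 3: an affine action.**

Fix $c$. Put $\alpha=\alpha_c$ and $W=\alpha^\perp/\mathbb Z\alpha=H_1(\Sigma';\mathbb Z)$. For a separating curve $v\subset X_c$, let $\bar\alpha_v\in W$ be the image of $\alpha_v$. It is nonzero, since $\alpha_v=\pm\alpha$ and (4) would make $\alpha_w$ imprimitive. As the class of a simple closed curve in $\Sigma'$, it is therefore primitive.

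For $\gamma\in\mathcal I(S)$ supported in $X_c$, one of $\pm f(\gamma)_*$ fixes $\alpha$. This defines an action on
$$\mathbb A=\{x\in H_1(S';\mathbb Z):\langle x,\alpha\rangle=1\}/\mathbb Z\alpha,$$
which is an affine space over $W$. By Step 1, $T_c$ acts trivially. So $\mathcal I(X_c)\cong\mathcal I(S_{2,1})$ acts on $\mathbb A$. We now use the notation of §2.3 for this copy of $S_{2,1}$.

The linear part of $T_v$ is the $k$th power of the transvection along $\bar\alpha_v$. By (4), $\gamma_{vw}$ acts as translation by $\pm k\bar\alpha_v$, and $\pm\bar\alpha_v$ is constant along each tree.

The group $N=[\pi,\pi]$ is generated by the elements $\gamma_{vw}$. Indeed, $\pi$ is generated by four simple loops that pairwise cross once at the base point. Their commutators are separating simple loops, and they normally generate $N$. So $N$ acts by translations, and we obtain an $\mathcal I(S_{2,1})$-equivariant homomorphism
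$$\xi:N\to W,\qquad\xi(\gamma_{vw})=\pm k\bar\alpha_v.\tag{5}$$

The group $\pi$ preserves each tree, so it acts on each $\bar\alpha_v$ by a character $\pi\to\{\pm1\}$. Hence the rational span of $\xi(N)$ is a direct sum of eigenspaces $U_\eta$, indexed by such characters $\eta$. Each $U_\eta$ is spanned by some of the $\bar\alpha_v$. The components $\xi_\eta:N\to U_\eta$ are again equivariant, since Torelli elements fix every $\eta$.

**Step 4: nontrivial characters.**

Let $\eta\ne1$. In the $\pi$-module $N/[N,N]$ we have the Jacobi identity
$$(z-1)[x,y]+(x-1)[y,z]+(y-1)[z,x]=0 .$$
Taking $\eta(z)=-1$ shows that $\xi_\eta([x,y])=0$ whenever $\eta(x)=\eta(y)=1$. So $\xi_\eta(\gamma_{vw})=0$ if $\eta$ is trivial on $\pi_v$ or on $\pi_w$.

Suppose $U_\eta\ne0$, and choose $v,w$ with $\xi_\eta(\gamma_{vw})\ne0$. Then there are $x\in\pi_v$ and $y\in\pi_w$ with $\eta(x)=\eta(y)=-1$. The twist $T_v$ fixes $x$ and conjugates $y$ by $\gamma_{vw}^{\pm1}$. So in $N/[N,N]$,
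$$T_v[x,y]-[x,y]=\pm(x-1)(y-1)\gamma_{vw}.$$
The right side has image $\pm4\xi_\eta(\gamma_{vw})\ne0$. Thus $T_v$ acts on $U_\eta$ as a nontrivial unipotent, and $\dim U_\eta\ge2$.

Since $W$ has rank four, at most two nontrivial characters occur. Put $V=H_1(\pi;\mathbb Z)$, and regard these characters as vectors in $V/2V$ by duality. There is a symplectic splitting $V/2V=P\oplus P^\perp$ into planes such that each of them lies in a summand. If two of them pair nontrivially, take their span for $P$. Otherwise put them in different summands.

Each of these characters then vanishes on $P$ or on $P^\perp$. Hence
$$\xi(\gamma_{vw})=\xi_1(\gamma_{vw})\quad\text{whenever the image of }\pi_v\text{ in }V/2V\text{ is }P.\tag{6}$$

**Step 5: the trivial character.**

The map $\xi_1$ factors through $N/[\pi,N]=\bigwedge^2V/\mathbb Z\omega$, where $\omega$ is the symplectic bivector. Write $\xi_1([x,y])=A(x\wedge y)$, so that $A(\omega)=0$.

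Every $T_v$ acts trivially on this quotient, and hence on $U_1$. So every $\bar\alpha_v$ is orthogonal to $U_1$. Therefore $U_1$ is isotropic and $\dim U_1\le2$. We may regard $A$ as a pair of alternating forms $A_1,A_2$ on $V\otimes\mathbb Q$.

We claim that there are $a,b\in V$ with $\langle a,b\rangle\ne0$ and $A(a\wedge b)=0$. If a given $a$ has no such partner, then $a$ lies in the radical of $\langle\ ,\ \rangle-sA_1-tA_2$ for some $s,t$. This form does not vanish on $\omega$, so its radical has dimension at most two. The radical is nonzero only when the Pfaffian vanishes, which confines $(s,t)$ to a proper algebraic subset of the plane. So the vectors without a partner lie in a variety of dimension at most three. Such a variety cannot contain $V\cong\mathbb Z^4$, and the claim follows.

Choose an odd prime $p$ that divides neither $k\langle a,b\rangle$ nor the denominators of $A:\bigwedge^2V\to W\otimes\mathbb Q$. The map $\mathrm{Sp}_4(\mathbb Z)\to\mathrm{Sp}_4(\mathbb Z/2p)$ is onto. So there are $x,y\in V$ with $\langle x,y\rangle=1$ that span $P$ modulo 2 and satisfy
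$$x\equiv a,\qquad y\equiv\langle a,b\rangle^{-1}b\pmod p .$$

Choose $v$ so that the image of $\pi_v$ in $V$ is spanned by $x$ and $y$. By (5) and (6),
$$\pm k\bar\alpha_v=A(x\wedge y)\equiv0\pmod p .$$
This contradicts the primitivity of $\bar\alpha_v$. So the second alternative cannot hold for every $c$, and the proof of Theorem A is complete. ∎
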